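# The Lipschitz Stability of Kinetic Euclidean MSTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a spanning tree on $n$ moving points that can change only by sliding edges along other edges, at most $K$ times as fast as the points move. The Lipschitz stability ratio is the best approximation of the Euclidean minimum spanning tree that such a tree can guarantee. Meulemans, Speckmann, Verbeek, and Wulms asked for this ratio as a function of $K$, and showed that it is linear for $K=c/\log n$. We determine the ratio up to constant factors, for all $K$ outside a constant-factor window. In every fixed dimension $d\ge2$ it is $\Theta(n)$ for $K\le n/20$ and $\Theta(1)$ for $K\ge Cn$. We also let all edges slide simultaneously, each at speed $K$. The ratio is then $n^{\Theta(1/K)}$ for $2\le K\le\log n/\log\log n$, and a constant ratio still requires polynomial speed.

## 1 Introduction

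A network on moving points should be short, and it should change gradually. The Euclidean minimum spanning tree (EMST) meets only the first demand: an arbitrarily small motion can replace an edge by a distant one. To quantify this conflict, Meulemans, Speckmann, Verbeek, and Wulms [14] introduced a framework for algorithm stability, with the kinetic EMST as its central example. Their strongest notion is *Lipschitz stability*, in which the solution moves at most $K$ times as fast as the input.

For EMSTs, the solution moves by *edge slides*. At unbounded speed, slides can maintain a $3/2$-approximation, whereas at speed $c/\log n$ no algorithm is asymptotically better than a fixed tree [14]. The authors of [14] name the dependence of the ratio on $K$ as their ultimate goal. They single out two speeds: the one below which an algorithm is no better than a fixed tree, and the one at which it catches up with unbounded speed. To our knowledge, no sublinear ratio has been published for any finite $K$.

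The main obstacle is that an edge has to travel through the tree. Points that are close in space can be far apart in the tree, so a single small repair may require a slide around a very long cycle.

**Results and organization.** Table 1 lists our results. In the model of [14], one edge slides at a time. Here we show that the ratio drops from linear to constant at $K=\Theta(n)$. Both speeds above are therefore linear, if catching up is understood up to a constant factor. One might suspect that the only problem is that a single edge competes with $n$ points. We therefore also study simultaneous slides. These give a gradual trade-off, but no constant speed achieves a subpolynomial ratio.

| Slides | Speed | Ratio | Section |
|---|---|---|---|
| Sequential | $K\le n/20$ | $\Theta(n)$ | 3.3 |
| Sequential or simultaneous | $K\ge Cn$ | $\Theta(1)$ | 3.2 |
| Simultaneous | $K\ge2$ | $O(n^{C/K}\log^4n)$ | 4.1 |
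| Simultaneous | $K\ge2$ | $\Omega(n^{c/K}+\log n/\log K)$ | 4.2 |

*Table 1: Bounds on the Lipschitz stability ratio. The constants $c,C>0$ depend only on the dimension.*

Section 2 defines the two models. Sections 3 and 4 treat sequential and simultaneous slides, respectively, and each presents an algorithm followed by a lower bound. Section 5 lists what remains open.

**Related work.** Bounded-speed solutions have been studied for facility location [4, 9] and for bounding boxes and strips [15]. The algorithms in [15] chase a target solution, as does our sequential algorithm. Our lower bounds build on the idea in [14] of stretching edges faster than they can be repaired. Akitaya *et al.* [2] seek a single tree for an entire motion. Kumabe and Yoshida [13] study Lipschitz continuity of randomized spanning tree algorithms under changes of edge weights, where edges need not travel through the tree.

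Edge slides, including simultaneous ones, are a standard operation on non-crossing trees [1, 16]. That line of work counts operations on static points. We allow crossings and measure the distance that the edges travel.

Our sequential algorithm uses light spanners [5, 7, 11] as a black box. The idea of building a tree from shortest paths in a light spanner also appears in the tree covers of Chang *et al.* [6]. The properties that we require of our trees are modeled on the regular maps of David and Semmes [8] and on the multiscale sums of Jones [12]. Our simultaneous algorithm combines randomly shifted grids [3] with a hierarchy on moving points, in the spirit of deformable spanners [10].

## 2 Stability model

The input is a set $P$ of $n\ge3$ labeled points that move in $\mathbb R^d$ during a compact time interval. The dimension $d\ge2$ is fixed, and hidden constants depend only on $d$. Logarithms are binary. We write $|xy|_t$ for the distance between $x$ and $y$ at time $t$, $\mathrm{OPT}(t)$ for the length of an EMST, and $\Delta(t)\le\mathrm{OPT}(t)$ for the diameter of $P$. Points may coincide, but never all of them at once.

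As in [14], the speed of the input is the maximum speed of a point. We use the distance traveled by the input as our clock. Thus points have speed at most $1$, distances change at rate at most $2$, and $\mathrm{OPT}$ changes at rate at most $2n$. All algorithms are deterministic and *state-aware*: the output at time $t$ depends only on the input up to time $t$.

**Edge slides.** Let a spanning tree contain the edges $uv$ and $vw$. Sliding $uv$ along $vw$ replaces $uv$ by $uw$. We call $uv$ the *moving edge* and $vw$ the *rail*. The reverse operation is a slide along the same rail.

A slide in progress has a position $\lambda\in[0,1]$, and its *speed* is $|\dot\lambda|\cdot|vw|_t$. The cost $f(t)$ of the output is its total edge length, where a moving edge contributes $(1-\lambda)|uv|_t+\lambda|uw|_t$. We consider two models.

- **Sequential slides.** The output is a continuous path in the flip graph, whose vertices are the spanning trees and whose edges are the slides. This is the model of [14].
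- **Simultaneous slides.** The output is a spanning tree with a set of slides in progress. Their moving edges are distinct, and no moving edge is a rail, so completing any subset of them yields a spanning tree. The set changes finitely often, and a slide enters or leaves it only at position $0$ or $1$.

An algorithm is *$K$-Lipschitz stable* if every slide has speed at most $K$. The *Lipschitz stability ratio* is the infimum, over these algorithms, of the supremum of $f(t)/\mathrm{OPT}(t)$ over all inputs and times. We denote it by $\rho_{\rm seq}(n,K)$ and $\rho_{\rm sim}(n,K)$ in the two models. No edge is longer than $\mathrm{OPT}(t)$, so both ratios lie between $1$ and $n-1$.

## 3 Sequential edge slides

During a time interval of length $\mathrm{OPT}/n$, the length of any tree changes by $O(\mathrm{OPT})$. We therefore compute a new target tree at this frequency. To get by with speed $O(n)$, we must reach each target with total sliding distance $O(\mathrm{OPT})$. We first solve this problem in tree metrics, and then construct suitable targets.

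### 3.1 Edge slides in tree metrics

For a metric $\delta$ on $P$ and a graph $A$, let $\delta(A)$ be the total $\delta$-length of the edges of $A$. The *$\delta$-cost* of a slide is the $\delta$-length of its rail. A slide changes the $\delta$-length of the tree by at most its $\delta$-cost.

**Lemma 1.** *Let $H$ be a spanning tree with positive edge weights, and let $\delta$ be its path metric. Every spanning tree $A$ can be transformed into $H$ by slides of total $\delta$-cost at most $5\delta(A)$.*

*Proof.* We proceed in three steps.

*From $A$ to a path.* Root $A$ anywhere. We grow a path $Z$, starting from the root, while all vertices outside $Z$ keep their parent edges. Take a vertex $y\notin Z$ whose parent $v$ is in $Z$. If $Z$ consists of $v$ alone, append $y$. Otherwise, slide an edge $xv$ of $Z$ along $vy$, which inserts $y$ between $x$ and $v$. This costs $\delta(v,y)$ and lengthens $Z$ by at most $2\delta(v,y)$. We obtain a spanning path of length at most $2\delta(A)$, at cost at most $\delta(A)$.

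*From the path to an ordered tree.* Root $H$ at a vertex $o$ and let $h(v)=\delta(o,v)$. Write $x\wedge y$ for the lowest common ancestor in $H$. We remove the vertices other than $o$ from $Z$ in order of non-increasing $h$. Each removed vertex stays attached to a vertex of $Z$, its *anchor*.

If the next vertex $v$ is an end of $Z$, its anchor is its neighbor on $Z$. Otherwise, name its neighbors $a$ and $b$ so that $h(v\wedge a)\ge h(v\wedge b)$. We slide $bv$ along $va$, and $a$ becomes the anchor of $v$. Since $v\wedge b$ is a common ancestor of $a$ and $b$, and $h(a)\le h(v)$, we have
$$\delta(a,b)\le h(a)+h(b)-2h(v\wedge b)\le\delta(v,b).$$
Hence the tree does not get longer. The result is a tree $B$ that joins every vertex other than $o$ to its anchor, with $\delta(B)\le2\delta(A)$. Each slide is paid for by a distinct edge of $B$, so this step costs at most $\delta(B)$.

*From $B$ to $H$.* Treat the vertices in the reverse order, starting with $o$. We maintain that the treated vertices are connected by their edges in $H$, and that all other vertices are attached to their anchors. When we reach $v$, both its anchor $a$ and its parent $q$ in $H$ have been treated. We slide $va$ along the path in $H$ from $a$ to $q$. As $a$ is not a descendant of $v$, this costs $\delta(a,q)\le\delta(a,v)$. The step costs at most $\delta(B)$ in total, and it ends at $H$. ∎

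Slides are reversible. We can thus move between two weighted trees with path metrics $\delta$ and $\delta'$ through any tree $A$, and this is cheap if $A$ is short in the metric $\delta+\delta'$.

### 3.2 An upper bound for EMSTs

**Constructing the targets.** We use the following known result [7, 11]; see also [5, Theorem 1].

> Every finite set $N\subset\mathbb R^d$ has a graph $G$ whose shortest-path metric $g$ satisfies $|xy|\le g(x,y)\le2|xy|$, and whose total length is at most a constant times the length of an EMST of $N$.

A tree cannot preserve all distances. The next lemma gives a tree that distorts distances of scale $r$ in only a few places, and that falls into only a few pieces even there.

**Lemma 2.** *Fix a time and a value $\tau>0$. There is a weighted spanning tree $H$ on $P$ whose path metric $\delta$ has the following properties.*

*(a) $\delta(x,y)\ge\max\{|xy|,\tau\}$ for $x\ne y$, and $\delta(H)=O(\mathrm{OPT}+n\tau)$.*

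*(b) For $r\ge\tau$, every subset of $P$ of diameter at most $r$ can be partitioned into $O(1)$ sets of $\delta$-diameter $O(r)$.*

*(c) For $r\ge\tau$, there is a set $E_r\subseteq P$ such that $\delta(x,y)=O(r)$ for all $x,y\notin E_r$ with $|xy|\le r$. It is a union of $e(r)$ sets of diameter $O(r)$, where $\int_\tau^\infty e(r)\,dr=O(\mathrm{OPT})$.*

*Proof.* Scale so that $\tau=1$. Let $N\subseteq P$ be a maximal set with pairwise distances greater than $1$. An EMST of $N$ has length at most $2\,\mathrm{OPT}$, so $N$ has a graph $G$ as above with total length $W=O(\mathrm{OPT})$.

We grow $H$ on a set $U\subseteq N$ by adding paths, which we call *strands*. Initially $U$ is a single vertex, a strand of level $\infty$. We run through levels $k=k_0,k_0-1,\dots,0$, where $2^{k_0}$ exceeds the $g$-diameter of $N$. Let $U_k$ be the set $U$ after level $k$, and the initial set for $k>k_0$. At level $k$ we repeat the following while some $x\in N$ has $g(x,U)>2^k$.

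1. Take a shortest path in $G$ from $x$ to $U$. Its vertices at $g$-distance more than $2^{k-1}$ from $U$ form an initial subpath. This subpath is a new strand of level $k$.
2. Add the strand to $H$, together with an edge from $x$ to a $g$-nearest vertex of $U_{k+1}$. Add the vertices of the strand to $U$.

After level $k$, all of $N$ is within $g$-distance $2^k$ of $U_k$. In particular, $U_0=N$. We weight the edges added so far by $g$. Finally, we attach each point of $P\setminus N$ to a point of $N$ within distance $1$, by an edge of weight $1$.

Let $m_k$ be the number of strands of level $k$. We record four facts.

1. A strand of level $k$ and its connecting edge each have weight at most $2^{k+1}$. For $x,y$ on a common strand, $\delta(x,y)=g(x,y)\le2|xy|$.
2. Distinct strands of level at least $k$ are more than $2^{k-2}$ apart, because the later one was at $g$-distance more than $2^{k-1}$ from $U$.
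3. For every $k\ge0$, each $x\in P$ has a vertex $a_k(x)\in U_k$ with $\delta(x,a_k(x))\le2^{k+2}$. This follows by induction, since a strand of level $k$ is within $\delta$-distance $2^{k+2}$ of $U_{k+1}$.
4. $\sum_k2^km_k\le4W$. To see this, charge each vertex of a strand the next edge on the shortest path that defined the strand. A strand of level $k$ is charged more than $2^k-2^{k-1}$. Every edge of $G$ is charged at most once to each endpoint.

Property (a) follows from the choice of weights and Facts 1 and 4.

Now let $r\ge1$ and $2^{k-1}<r\le2^k$. If $|xy|\le r$, then $a_k(x)$ and $a_k(y)$ are at distance at most $9\cdot2^k$, by Fact 3. If they also lie on the same strand, then Facts 1 and 3 give
$$\delta(x,y)\le2\cdot2^{k+2}+18\cdot2^k\le52r.\tag{1}$$

For (b), group the points $x$ by the strand that contains $a_k(x)$. By Fact 2 and packing there are $O(1)$ groups, and (1) bounds their $\delta$-diameter.

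For (c), let $E_r$ consist of the points $x$ for which $a_k(x)$ lies on a strand of level at most $k+5$. By Facts 1 and 3, this is a union of $e(r)=m_k+\dots+m_{k+5}$ sets of diameter $O(r)$. Fact 4 gives $\int_1^\infty e(r)\,dr\le\sum_j2^jm_j=O(\mathrm{OPT})$. Distinct strands of level at least $k+6$ are more than $16\cdot2^k$ apart. Hence, if $x,y\notin E_r$ and $|xy|\le r$, then $a_k(x)$ and $a_k(y)$ lie on the same strand, and (1) applies. ∎

We call such a tree *$\tau$-tame*. Consecutive tame trees can be very different, but some tree is short in both of their metrics.

**Lemma 3.** *Let $H$ be $\tau$-tame at time $t$, and let $H'$ be $\tau'$-tame at time $t+\tau$, where $\tau'\le3\tau$. Let $\delta$ and $\delta'$ be their path metrics. Then some spanning tree $A$ satisfies $\delta(A)+\delta'(A)=O(\mathrm{OPT}(t)+n\tau)$.*

*Proof.* Let $\sigma=\delta+\delta'$, and measure Euclidean distances at time $t$. Fix $r\ge\tau$. Distances at the two times differ by at most $2r$, so we may apply Lemma 2 to $H$ at scale $r$ and to $H'$ at scale $3r$. For some constant $C_0$ we obtain the following.

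- Every set of diameter at most $r$ splits into $O(1)$ sets of $\sigma$-diameter at most $C_0r$.
- The set $E=E_r\cup E'_{3r}$ is a union of $\bar e(r)=e(r)+e'(3r)$ sets of diameter $O(r)$. All $x,y\notin E$ with $|xy|\le r$ satisfy $\sigma(x,y)\le C_0r$.

Let $c(r)$ be the number of components of the graph on $P$ that joins pairs at distance at most $r$. Define $c_\sigma(r)$ in the same way for $\sigma$. We bound $c_\sigma(C_0r)$.

Let $E^+$ be the set of points within distance $r$ of $E$. It is covered by $O(\bar e(r))$ sets of diameter at most $r$, and hence it meets $O(\bar e(r))$ of the components counted by $c_\sigma(C_0r)$. Consider a component $Y$ that avoids $E^+$. If $x\in Y$ and $|xy|\le r$, then $x,y\notin E$, and so $y\in Y$. Thus $Y$ is a union of components counted by $c(r)$. It follows that
$$c_\sigma(C_0r)\le c(r)+O(\bar e(r)).$$

By Kruskal's algorithm, the weight of a minimum spanning tree is the integral of the number of components minus one. For the metric $\sigma$ this weight is
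$$\int_0^\infty(c_\sigma(s)-1)\,ds\le C_0n\tau+C_0\int_\tau^\infty\big(c(r)-1+O(\bar e(r))\big)\,dr.$$
The right-hand side is $O(n\tau+\mathrm{OPT}(t)+\mathrm{OPT}(t+\tau))$, and $\mathrm{OPT}(t+\tau)\le\mathrm{OPT}(t)+2n\tau$. ∎

**Chasing the targets.** We can now describe the algorithm.

**Lemma 4.** *There is a constant $C$ such that $\rho_{\rm seq}(n,K)=O(1)$ and $\rho_{\rm sim}(n,K)=O(1)$ for $K\ge Cn$.*

*Proof.* Put $t_0=0$, $\tau_i=\mathrm{OPT}(t_i)/(4n)$, and $t_{i+1}=t_i+\tau_i$. During $[t_i,t_{i+1}]$ the optimum stays between $\frac12\mathrm{OPT}(t_i)$ and $\frac32\mathrm{OPT}(t_i)$. Hence $\tau_i/2\le\tau_{i+1}\le3\tau_i/2$. There are finitely many phases, as $\mathrm{OPT}$ is continuous and positive.

At time $t_i$ we compute a $\tau_i$-tame tree $H_i$ with path metric $\delta_i$. We output $H_0$ during $[t_0,t_1]$, which has length $O(\mathrm{OPT})$ by property (a).

During $[t_{i+1},t_{i+2}]$ we move from $H_i$ to $H_{i+1}$. Lemma 3 provides a tree $A$ with $\delta_i(A)+\delta_{i+1}(A)=O(\mathrm{OPT}(t_i))$. We apply Lemma 1 in reverse to get from $H_i$ to $A$, and then forward to get from $A$ to $H_{i+1}$. Throughout this phase, property (a) gives for $x\ne y$
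$$|xy|_t\le|xy|_{t_i}+5\tau_i\le6\delta_i(x,y),\qquad|xy|_t\le|xy|_{t_{i+1}}+2\tau_{i+1}\le3\delta_{i+1}(x,y).$$
At speed $K$, all slides together therefore take time at most $30(\delta_i(A)+\delta_{i+1}(A))/K$. This is at most $\tau_{i+1}$ if $C$ is large enough, and we wait for the rest of the phase.

Trees in the first half have $\delta_i$-length at most $6\delta_i(A)$, and trees in the second half have $\delta_{i+1}$-length at most $6\delta_{i+1}(A)$. So $f(t)=O(\mathrm{OPT}(t_i))=O(\mathrm{OPT}(t))$. The algorithm is valid in both models. ∎

This proof uses only packing bounds and light spanners. By [5], it holds in every metric space of bounded doubling dimension.

### 3.3 A lower bound for EMSTs

An adversary would like to lengthen the tree at rate $\Omega(n)$. However, moving a vertex of a straight path has no first-order effect on its length. We instead track the distance from a vertex to the convex hull of its neighbors.

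**Lemma 5.** *If $K\le n/20$, then $\rho_{\rm seq}(n,K)=\Omega(n)$.*

*Proof.* All motion takes place in a plane during the interval $[0,1+\varepsilon]$, where $\varepsilon=1/50$. The points start on a segment of length $3$, with both ends occupied. Hence $0<\Delta(t)<6$ throughout.

*Events.* Let $T$ be the vertex of the flip graph that the algorithm visited last. If it starts inside an edge, let $T$ initially be either end of that edge. An *event* occurs when $T$ changes. Let $\Lambda$ be the sum, over all events, of the length of the rail at the time of the event.

Consider an event at time $s'$ other than the first, and let $s$ be the last time at which the output was at the previous tree. During $[s,s']$ the algorithm performs a full slide, so at some moment the rail has length at most $K(s'-s)$. At time $s'$ it thus has length at most $(K+2)(s'-s)$. These time intervals have disjoint interiors, and therefore
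$$\Lambda\le(1+\varepsilon)(K+2)+6.$$

*Stretching the tree.* During $[0,1]$ we maintain a set $R$ of *runners*. It is a maximal independent set among the vertices of degree at most $2$ in $T$. More than $n/2$ vertices have degree at most $2$, so $|R|\ge n/6$. For a runner $v$, let $b(v)$ be its distance to the convex hull of its neighbors in $T$, which is a point or a segment. Let $\Phi=\sum_{v\in R}b(v)$. Each runner has its own incident edge of length at least $b(v)$, so $T$ has length at least $\Phi$.

Between events only the runners move. Each runner moves at unit speed directly away from the nearest point of its hull, or perpendicular to the hull if $b(v)=0$. Its neighbors stand still, so $\Phi$ grows at rate $|R|\ge n/6$.

Suppose that an event replaces $uv$ by $uw$, along a rail $vw$ of length $L$. We remove $v$ and $w$ from $R$. At most one of them is a runner, and its term in $\Phi$ is at most $L$. If $u$ is a runner, then its hull moves by at most $L$ in Hausdorff distance, so $b(u)$ drops by at most $L$. No other term changes. The remaining runners are still independent and have degree at most $2$. We extend them to a maximal such set, which cannot decrease $\Phi$. The event thus lowers $\Phi$ by at most $2L$.

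This motion is well defined. If events accumulated at some time, then the trajectories would extend continuously to that time, but the output would not.

*Shrinking the optimum.* During $[1,1+\varepsilon]$ every point moves to a nearest point of the lattice $\varepsilon\mathbb Z^2$. This motion shortens $T$ by at most $2\varepsilon n$, and each event shortens it by at most the length of the rail. The cost $f$ differs from the length of $T$ by less than $6$. Altogether,
$$f(1+\varepsilon)\ge\frac n6-2\varepsilon n-2\Lambda-6\ge\frac n{50}-O(1).$$
The points now occupy $O(1)$ locations in a region of diameter less than $6$, so $\mathrm{OPT}(1+\varepsilon)=O(1)$. ∎

Lemmas 4 and 5 together give our first theorem.

**Theorem 1.** *For every $d\ge2$ there is a constant $C$ such that the kinetic EMST problem in $\mathbb R^d$ has $\rho_{\rm seq}(n,K)=\Theta(n)$ for $K\le n/20$, and $\rho_{\rm seq}(n,K)=\Theta(1)$ for $K\ge Cn$.*

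## 4 Simultaneous edge slides

With simultaneous slides the total sliding distance is no longer the bottleneck, but delay is. Regrouping points at scale $s$ takes time about $s/K$, and meanwhile different parts of the tree can overlap in a strip of width about $s/K$. We show that this overlap costs a factor $1+\Theta(1/K)$ on each of $\Theta(\log n)$ scales.

### 4.1 An upper bound for EMSTs

**Trees from nested partitions.** Let $\Pi_j$, $j\in\mathbb Z$, be partitions of $P$ such that $\Pi_{j-1}$ refines $\Pi_j$. Assume that $\Pi_j$ consists of singletons for small $j$ and equals $\{P\}$ for large $j$. The *leader* of a set is its point with the smallest label. For each $X\in\Pi_j$, we join the leader of $X$ to the leaders of the other parts of $\Pi_{j-1}$ in $X$. We call these the edges of level $j$. All levels together form a spanning tree.

An *update* of level $j$ replaces $\Pi_j$ by another partition that lies between $\Pi_{j-1}$ and $\Pi_{j+1}$. It takes two rounds of simultaneous slides. Within each $Z\in\Pi_{j+1}$, the edges of levels $j$ and $j+1$ form a tree of depth at most $2$, rooted at the leader $z$ of $Z$. In the first round, every vertex at depth $2$ slides its edge along the edge from its parent to $z$. This produces a star. The second round reverses the corresponding slides for the new partition. Updates of non-adjacent levels involve disjoint sets of edges, so they can run at the same time.

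**The schedule.** For $j\in\mathbb Z$ and each odd multiple $u$ of $2^j$, we call
$$I=[u-6\cdot2^j,\;u+6\cdot2^j]$$
a *window* of level $j$. We regard the points as stationary before time $0$. At the start of each window $I$ we compute a partition $\mathcal C_I$ that refines $\mathcal C_J$ for all windows $J\supsetneq I$. During $[u,u+2^{j-2}]$ we update $\Pi_j$ to $\mathcal C_I$, with equal time for the two rounds.

Updates of adjacent levels never overlap. Indeed, modulo $2^{j+1}$, those of level $j+1$ take place in $[0,2^{j-1}]$ and those of level $j$ in $[2^j,2^j+2^{j-2}]$.

The partition $\mathcal C_I$ is in use only during $[u,u+3\cdot2^j]\subset I$, including the updates that install and replace it. Suppose that $\mathcal C_J$, of level $j+1$, is in use at the same time. Then the centers of $I$ and $J$ differ by at most $6\cdot2^j$, so $I\subset J$. The partitions are therefore nested as required.

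**Choosing the partitions.** Fix a parameter $\kappa\ge128$ and let $s_j=\kappa2^j$. Let $I$ be a window of level $j$ that starts at time $b$. Let $\mathcal R_I$ be the common refinement of all $\mathcal C_J$ with $J\supsetneq I$. We distinguish three cases.

1. If $\Delta(b)\le s_j$, then $\mathcal C_I=\{P\}$.
2. If $\Delta(b)\ge ns_j$, then $\mathcal C_I$ consists of singletons.
3. Otherwise, we cut each part of $\mathcal R_I$ by its own translate of the grid with side length $s_j$, using the positions at time $b$.

Distances change by at most $24\cdot2^j\le s_j/2$ during $I$. For every $t\in I$ we conclude that

- Case 1 applies if $s_j\ge2\Delta(t)$;
- Case 2 does not apply if $s_j>2\Delta(t)/n$;
- Case 2 applies if $s_j\le\Delta(t)/(2n)$.

In particular, the recursive definition is well founded, and only finitely many updates move an edge. If $I$ is in Case 1, then so is every $J\supsetneq I$, so $\mathcal C_I$ refines $\mathcal R_I$ in all cases.

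Parts of $\mathcal C_I$ have diameter at most $2\sqrt d\,s_j$ throughout $I$. An update of level $j$ thus uses rails of length at most $4\sqrt d\,s_j$, in rounds of duration $2^{j-3}$. Hence the algorithm is $32\sqrt d\,\kappa$-Lipschitz stable.

It remains to choose the translates in Case 3. For $x\in P$, let $\hat B_x$ be the ball of radius $72\cdot2^j$ around $x$ at time $b$. Let $q_x$ be the number of parts of $\mathcal R_I$ that meet $\hat B_x$ at that time. A uniformly random translate cuts $\hat B_x$ with probability at most $144d/\kappa$. By a Chernoff bound and a union bound over $x$, we can fix translates with the following property.

> (∗) For every $x\in P$, only $O(q_x/\kappa+\log n)$ of these $q_x$ parts have a grid that cuts $\hat B_x$.

**Solution quality.** Fix a time $t$. Let $\mathcal D_j$ be the common refinement of the partitions $\mathcal C_I$ over all windows $I\ni t$ of level at least $j$.

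**Lemma 6.** *Let $s_j>2\Delta(t)/n$ and $x\in P$. Let $B_j$ be the set of points within distance $48\cdot2^j$ of $x$ at time $t$. The number $M_j$ of parts of $\mathcal D_j$ that meet $B_j$ is $O(n^{O(1/\kappa)}\log^2n)$.*

*Proof.* We have $M_j=1$ if $s_j\ge2\Delta(t)$, and at most $\log n+1$ other levels are relevant. It therefore suffices to show that
$$M_j\le(1+O(1/\kappa))\,M_{j+1}+O(\log n).\tag{2}$$

Let $J\ni t$ be a window of level $j'\ge j$. At the start of $J$, the set $B_j$ has diameter at most $96\cdot2^j+24\cdot2^{j'}<s_{j'}$, and $J$ is not in Case 2. This gives the following observation: *a subset of $B_j$ that lies in one part of $\mathcal R_J$ meets at most $2^d$ parts of $\mathcal C_J$.*

Call the non-empty intersections of $B_j$ with parts of $\mathcal D_{j+1}$ *classes*. There are at most $M_{j+1}$ classes. At most seven windows $I$ of level $j$ contain $t$, and $\mathcal D_{j+1}$ refines $\mathcal R_I$ for each of them. By the observation, $\mathcal D_j$ splits each class into $O(1)$ pieces. To prove (2), we show that one such window $I$ splits only $O(M_{j+1}/\kappa+\log n)$ classes. We may assume that $I$ is in Case 3.

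At the start of $I$, the ball $\hat B_x$ contains all points of $B_j$, and every point in it belongs to $B_{j+1}$. Hence $q_x\le M_{j+1}$. By (∗), the classes split by $I$ lie in $O(M_{j+1}/\kappa+\log n)$ parts of $\mathcal R_I$. It remains to show that each part $Y$ of $\mathcal R_I$ contains $O(1)$ classes.

The classes in $Y$ arise by refining $Y\cap B_j$ with the windows $J\ni t$ of level greater than $j$ that do not contain $I$. Each such window has an endpoint in $I$. The endpoints of a window of level $j'$ are odd multiples of $2^{j'}$. So distinct windows have distinct left endpoints and distinct right endpoints, and the endpoints in question are multiples of $2^{j+1}$. Hence there are at most $14$ such windows.

We apply them in order of decreasing level. When we reach $J$, every window that properly contains $J$ either contains $I$ or has already been applied. Each current piece therefore lies in one part of $\mathcal R_J$. By the observation, we end with at most $2^{14d}$ pieces. ∎

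**Lemma 7.** *There is a constant $C$ such that $\rho_{\rm sim}(n,K)=O(n^{C/K}\log^4n)$ for all $K\ge2$.*

*Proof.* If $K<4096\sqrt d$, the trivial bound $n-1$ suffices. Otherwise, run the algorithm with $\kappa=\min\{K/(32\sqrt d),\,128\log n\}$.

At time $t$, every point $y$ other than the leader of $P$ has one edge toward that leader. This edge either has some level $j+1$ or takes part in an update of some level $j+1$. In both cases $y$ is the leader of a part of $\Pi_j\ne\{P\}$, and hence of a part of $\mathcal D_j$. The edge contributes $O(s_j)$ to $f(t)$, and $s_j<2\Delta(t)$.

Edges with $s_j\le2\Delta(t)/n$ contribute $O(\Delta(t))$ in total. Consider one of the $O(\log n)$ other values of $j$. A maximal set of points with pairwise distances greater than $48\cdot2^j$ has size
$$O(1+\mathrm{OPT}(t)/2^j)=O(\kappa\,\mathrm{OPT}(t)/s_j).$$
We apply Lemma 6 to each of its points to bound the number of parts of $\mathcal D_j$. The edges for this $j$ then contribute $O(\kappa\,n^{O(1/\kappa)}\log^2n)\cdot\mathrm{OPT}(t)$. Summing over $j$ and using $\kappa=O(\log n)$ proves the lemma. ∎

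### 4.2 A lower bound for EMSTs

Fix a $K$-Lipschitz stable algorithm with $K\ge2$. We draw its output with straight segments, where a moving edge ends on its rail at position $\lambda$ and is attached there. Crossings create no connections, so this is a drawing of a tree. Let $D(x,y)$ be the Euclidean diameter of the drawn path from $x$ to $y$. It satisfies the triangle inequality, and $D(x,y)\ge|xy|$.

**Lemma 8.** *The value $D(x,y)$ changes at rate at most $4K$. If $V\ge2$ points pairwise satisfy $D\ge h$, then $f\ge Vh/2$.*

*Proof.* While the set of slides is fixed, the path from $x$ to $y$ is a polygonal curve with a fixed list of corners. Each corner is a point of $P$ or the end of a moving edge, and so it has speed at most $K+1$. The diameter of the curve is attained by two corners, and thus changes at rate at most $2(K+1)\le4K$. The drawing does not jump when the set of slides changes.

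For the second claim, consider the balls of radius $h/2$ around the $V$ points, measured along the drawn tree. They have disjoint interiors, and each contains length at least $h/2$. By convexity of the norm, $f$ is at least the length of the drawing. ∎

**Constructing the inputs.** We again move the points in a plane. A *pile* is a set of points at a common location. An *$(h,N,\gamma)$-arrangement* is a family of disjoint piles of $N$ points each, located on the lattice $h\mathbb Z^2$, such that $D(x,y)\ge\gamma h$ whenever $x$ and $y$ belong to different piles at the same location. Points outside the piles stand still. We put $\Gamma=320K$ and $\beta=1/(6\Gamma+6)$.

The adversary alternates between two operations. The first refines the lattice.

**Lemma 9.** *Let $w\ge64$ be an integer such that $w^2$ divides $N$. The adversary can turn an $(h,N,\Gamma/20)$-arrangement of $V$ piles into an $(h/w,N/w^2,\Gamma)$-arrangement of $w^2V$ piles.*

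*Proof.* Divide each pile at a location $z$ into $w^2$ equal piles, and move them to the locations $z+\frac hw\{0,\dots,w-1\}^2$ in time $2h$. Piles that end at the same location also started at the same location. By Lemma 8, their points satisfy $D\ge\Gamma h/20-8Kh=8Kh\ge\Gamma h/w$. ∎

The second operation creates additional piles. It exploits that a tree cannot follow both the rows and the columns of a large grid.

**Lemma 10.** *Let $8$ divide $N$. The adversary can turn an $(h,N,\Gamma)$-arrangement of $V$ piles into an $(h,N/8,\Gamma/20)$-arrangement of at least $(1+\beta)V$ piles. Every point that moves takes one lattice step, either all to the right or all upward.*

*Proof.* Let $\eta=\Gamma h/10$. We call a pile *coherent* if it contains $N/4$ points that pairwise satisfy $D\le\eta$. We fix such a subset, its *core*, and a *representative* point in the core.

*Piles that are not coherent.* Every other pile contains two sets of $N/8$ points with $D>\eta/2$ between them. To see this, choose a point $p$ of the drawn tree whose removal leaves at most $N/2$ points of the pile in each component. Call a point of the pile *far* if its path to $p$ has diameter greater than $\eta/2$. More than $3N/4$ points are far, as the pile is not coherent.

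Collect components until they contain at least $N/8$ far points. They then contain fewer than $5N/8$, so the other components contain at least $N/8$ far points as well. Paths between the two groups pass through $p$, which proves the claim.

If at least $\beta V$ piles are not coherent, we split them in this way, trim the other piles, and are done. So assume that there are $V_c\ge(1-\beta)V$ cores, and discard all other points from the arrangement.

*Runs.* Two cores at adjacent lattice points are *linked* if their representatives satisfy $D\le3\eta$. A core has at most one link in each of the four directions, since different cores at one location satisfy $D\ge10\eta$. The horizontal links therefore partition the cores into paths, which we call horizontal *runs*. A run may consist of a single core. Vertical runs are defined in the same way.

The tree paths between consecutive representatives of a run form a subtree, which is drawn within distance $3\eta$ of the line through the run. Root the drawn tree anywhere. The *apex* of a run is the point of its subtree that is closest to the root along the tree.

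Consider a core. The apexes of its horizontal run and of its vertical run both lie on the path from its representative to the root. The first of the two on this path belongs to both subtrees. It is thus within distance $3\eta$ of both lines, and hence within distance $5\eta$ of the core.

So every core is within distance $5\eta$ of the apex of one of its two runs. A run has at most $10\eta/h+1=\Gamma+1$ cores that close to its apex. There are therefore at least $V_c/(\Gamma+1)$ runs. By symmetry we may assume that at least $V_c/(2\Gamma+2)=3\beta V_c$ of them are horizontal.

*Extending the runs.* From the rightmost core of every horizontal run, we move $N/8$ points one step to the right in time $h$. They form a new pile. We trim all cores to $N/8$ points.

Before the move, a new pile had $D>3\eta-2\eta=\eta$ to every core at its destination, because there was no link. Two new piles with the same destination come from the same location, so they had $D\ge10\eta$. The move lowers $D$ by at most $4Kh\le\eta/2$. We thus obtain an $(h,N/8,\Gamma/20)$-arrangement, and it has at least $(1+3\beta)(1-\beta)V\ge(1+\beta)V$ piles. ∎

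**Lemma 11.** *There is a constant $c>0$ such that $\rho_{\rm sim}(n,K)=\Omega(n^{c/K}+\log n/\log K)$ for all $K\ge2$.*

*Proof.* Both constructions start with $h=1$ and a single pile at the origin. At least one spare point is left over, and all spare points stay at $(-1,0)$. A *round* applies Lemma 9 and then Lemma 10. In every arrangement that occurs, points from different piles satisfy $D\ge h$. By Lemma 8, an arrangement of $V\ge2$ piles therefore forces $f\ge Vh/2$.

For the first bound, take $w=64$. Each round divides the size of the piles by $2^{15}$, so we can play $L=\lfloor\frac1{15}\log(n-1)\rfloor$ rounds. We end with $h=w^{-L}$ and at least $(1+\beta)^Lw^{2L}$ piles. All points, including the discarded ones, lie on $h\mathbb Z^2$ in a square of constant size. Hence $\mathrm{OPT}=O(w^L)$, while $f=\Omega((1+\beta)^Lw^L)$. As $\beta=\Theta(1/K)$, the ratio is $\Omega(n^{c/K})$.

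For the second bound, let $w=O(K)$ be the smallest integer greater than $1/\beta$. After each round we keep only the piles at a location with the most piles. A round that starts with $m$ piles produces at least $(1+\beta)mw^2$ piles on at most $w(w+1)$ locations. So we keep at least $m+1$ of them.

After $L$ rounds we have at least $L+1$ piles at one location, and $h=w^{-L}$. We finish by applying Lemma 9 with parameter $w^{L+1}$, which forces $f\ge(L+1)w/2$.

The points discarded in round $i$ lie on a $(w+1)\times(w+1)$ grid with spacing $w^{-i}$. The final grid has a spanning tree of length at most $w$, and each grid contains a corner of the next. Hence $\mathrm{OPT}=O(w)$, and the ratio is $\Omega(L+1)$.

The construction needs $(8w^2)^Lw^{2L+2}+1$ points. If $n\le w^2$, the claimed bound is trivial. Otherwise we can choose $L$ with $L+1=\Omega(\log n/\log K)$. ∎

Lemmas 4, 7, and 11 give our second theorem.

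**Theorem 2.** *For every $d\ge2$ there are constants $c,C>0$ such that, for all $K\ge2$, the kinetic EMST problem in $\mathbb R^d$ satisfies*
$$\Omega\!\left(n^{c/K}+\frac{\log n}{\log K}\right)\le\rho_{\rm sim}(n,K)\le O\!\left(n^{C/K}\log^4n\right).$$
*In particular, $\rho_{\rm sim}(n,K)=n^{\Theta(1/K)}$ for $K\le\log n/\log\log n$ and large $n$. A polylogarithmic ratio is possible if and only if $K=\Omega(\log n/\log\log n)$. A constant ratio requires $K=n^{\Omega(1)}$, and $K=O(n)$ suffices.*

## 5 Conclusion

We have described how the quality of a kinetic spanning tree depends on the speed of its edge slides. With sequential slides, the ratio falls from the worst possible order to the best possible order within a constant-factor range of speeds. With simultaneous slides, the exponent of the ratio is inversely proportional to the speed, until the ratio becomes polylogarithmic.

Several finer questions remain. Theorem 1 does not cover the window $n/20<K<Cn$. Its constant ratio is also large, and we do not know whether linear speed suffices to come arbitrarily close to the bound of $3/2$ for unbounded speed. For simultaneous slides, the exact power of the logarithm is open, as is the smallest polynomial speed that gives a constant ratio. Finally, our adversaries react to the current tree, so our lower bounds do not apply to clairvoyant algorithms, which know the motion in advance.
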